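# Worst-Case Optimal Leader Election in Unidirectional Rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of messages needed to elect a leader deterministically in an asynchronous unidirectional ring of unknown size $n$, whose processors have distinct identifiers. The optimal average cost has been known since 1984 to be asymptotic to $n\ln n\approx 0.693\,n\log_2 n$. To our knowledge, this has also remained the best lower bound for the worst case, where the best upper bound is about $1.271\,n\log_2 n$.

We first show that the average-case bound cannot be attained in the worst case: every algorithm sends at least $(0.85-o(1))\,n\log_2 n$ messages on some ring of size $n$. The hard rings come from a rotation of the circle, whose continued fraction is chosen in response to the algorithm.

We then lower the upper bound to $1.2414\,n\log_2 n+O(n)$. Finally, we show that the worst-case complexity is $(\gamma+o(1))\,n\log_2 n$ for a computable constant $\gamma$, and we give one algorithm that attains it. Thus $0.85\le\gamma\le1.2414$. We do not obtain a closed form for $\gamma$.

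## I. INTRODUCTION

Many distributed tasks, such as regenerating a lost token, begin by singling out one processor. The basic setting for this problem is a ring in which messages travel in one direction and the processors differ only in their identifiers [1]. It has long been known that $\Theta(n\log n)$ messages are necessary and sufficient. Throughout, $\log$ denotes the logarithm to base two.

There are two usual ways to measure the cost. Averaged over the arrangements of the identifiers, the algorithm of Chang and Roberts [2] sends about $n\ln n$ messages, and Pachl, Korach and Rotem [3] proved that this is optimal. In the worst case, successive algorithms reduced the coefficient of $n\log n$ to $1.271$ [4], while the lower bound stayed at the average-case value $\ln 2$. This leaves two questions. Is the worst case asymptotically more expensive than the average case? Is there an algorithm with the best possible coefficient? We answer both affirmatively.

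In Section III, we replace an algorithm by a set of order patterns, which we call a sieve. A finite minimax problem over sieves defines a constant $\gamma$, and every algorithm needs $(\gamma-o(1))\,n\log n$ messages. We then prove that $\gamma\ge0.85$. The worst case therefore costs at least $22\%$ more than the average case.

In Section IV, we give algorithms. A sharper analysis of the method of [4] yields the coefficient $1.2414$. We then apply optimal sieves at increasing distances around the ring. This attains the coefficient $\gamma$, and it also shows that $\gamma$ can be computed to any precision.

## II. RELATED WORK

Hirschberg and Sinclair [5] obtained $O(n\log n)$ messages in the worst case for bidirectional rings. Peterson [6] and Dolev, Klawe and Rodeh [7] did so for unidirectional rings, with coefficients $1.44$ and $1.356$. Higham and Przytycka [4] reached $1.271$ by promoting candidates early, either on meeting a witness or after travelling a Fibonacci distance. The algorithm in Section IV-B is theirs, up to conventions. Our contribution there is an additional inequality in the analysis.

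The first $\Omega(n\log n)$ lower bound is due to Burns [8]. Pachl, Korach and Rotem [3] described an algorithm by the prefix-closed set of identifier sequences along which it sends messages. Our sieves are an order-invariant, bounded-length version of their sets. Frederickson and Lynch [9] used Ramsey's theorem to reduce general algorithms to comparison algorithms, and used rings with many order-equivalent segments to obtain the coefficient $1/2$. We borrow both ideas in Section III-A. Bodlaender [10] proved lower bounds for rings of known size. The recent paper [11] studies a different measure, the number of bits, up to constant factors.

The structure of rotations that we use is that of the three-distance theorem [12], and we derive the form that we need. The idea of building an optimal algorithm from exhaustively optimized small instances, without knowing its cost explicitly, appears in the work of Pettie and Ramachandran on spanning trees [13].

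## III. LOWER BOUNDS FROM ORDER PATTERNS

A ring consists of $n\ge1$ processors with distinct positive integer identifiers. Each processor sends to its successor over a reliable first-in first-out link with arbitrary finite delays. All processors run the same deterministic algorithm, and none knows $n$.

A processor acts only when it wakes up or receives a message. At least one processor wakes spontaneously, and a sleeping processor wakes before handling its first message. In every execution, exactly one processor must irrevocably declare itself the leader. Announcing the result takes only $n$ further messages. We write $T_{\mathcal A}(n)$ for the worst-case number of messages of an algorithm $\mathcal A$ on rings of size $n$. The lower bounds allow messages of any length.

Section III-A defines $\gamma$ and shows that it bounds every algorithm from below. Section III-B estimates it.

### A. From algorithms to sieves

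A *word* is a finite nonempty sequence of distinct elements of an ordered set, and we identify a ring with a cyclic word. A *window* is a sequence of consecutive letters, with no letter used twice. The *pattern* of a word is the relative order of its letters. For a set $E$ of patterns, we say that a word is in $E$ if its pattern is.

**Definition 1 (Sieve).** A *sieve of depth $m$* is a set $E$ of patterns of length at most $m$ such that

1. every nonempty prefix of a word in $E$ is in $E$;
2. for every $L\le m$, every ring of size at least $L$ has a window of length $L$ in $E$.

**Example 1.** The words of length at most $m$ whose first letter is the largest form a sieve. It describes the algorithm of [2], in which an identifier travels until it meets a larger one.

Let $N_E(w)$ be the number of windows of $w$ that are in $E$. Define

$$
c(m):=\min_{E}\ \max_{|w|=m}\frac{N_E(w)}{m},\qquad
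\gamma:=\sup_{m\ge2}\frac{c(m)-1}{\log m},
$$

where $E$ ranges over the sieves of depth $m$.

**Lemma 1.** For every election algorithm and every $m$, there are a sieve $E$ of depth $m$ and an infinite set $U$ of identifiers with the following property. Every ring of size at least $m$ with identifiers in $U$ has an execution with at least as many messages as the ring has windows in $E$.

**Proof:** Consider the execution in which all processors wake in round $1$, and messages sent in round $L$ are handled in round $L+1$. In a ring of size at least $L$, the behavior of a processor through round $L$ is determined by the window of length $L$ that ends at it. Call this word *sending* if the processor sends in round $L$. Call it *deciding* if the processor has declared itself leader by round $L$.

Apply the infinite Ramsey theorem once for each pattern of length at most $m$. We obtain an infinite set $U$ on which both properties depend only on the pattern. Let $E$ consist of the sending patterns. It is prefix-closed, because a processor sends in round $L>1$ only if its predecessor sent in round $L-1$.

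No pattern of length at most $m$ is deciding, since a ring containing two disjoint copies of it would have two leaders. Now let $L\le m$, and take a ring over $U$ of size at least $L$. It has no leader by round $L$, so some message must be sent in that round. Hence $E$ is a sieve. Finally, distinct windows in $E$ give distinct messages. $\Box$

If the algorithm depends only on the relative order of the identifiers, Ramsey's theorem is unnecessary. The lower bounds then hold with identifiers $1,\dots,n$.

**Lemma 2.** For all positive integers $m,m'$,

$$
c(mm')-1\ \ge\ (c(m)-1)+(c(m')-1).
$$

**Proof:** Let $E$ be a sieve of depth $mm'$. Its restriction to lengths at most $m$ is a sieve, so some word $w$ of length $m$ has $N_E(w)\ge mc(m)$. For a word or ring $y$, form $w\otimes y$ by replacing each letter $y_j$ with the block $(w_1,y_j),\dots,(w_m,y_j)$. Order these pairs lexicographically.

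For $|y|\le m'$, put $y$ in $E'$ if some suffix of $w\otimes y$ that starts in the first block is in $E$. This depends only on the pattern of $y$, and $E'$ is prefix-closed.

Let $k\le m'$ and let $y$ be a ring of size at least $k$. Then $w\otimes y$ has a window of length $km$ in $E$. Truncating it at the end of the $k$-th block that it meets gives a window of $y$ of length $k$ in $E'$. Thus $E'$ is a sieve of depth $m'$.

Choose $y$ of length $m'$ with $N_{E'}(y)\ge m'c(m')$. The blocks of $w\otimes y$ contain at least $m'mc(m)$ windows in $E$. In addition, each window of $y$ in $E'$ of length at least two gives $m$ windows in $E$ that start in its first block and end in its last. These are all distinct, so

$$
N_E(w\otimes y)\ge m'mc(m)+m\big(m'c(m')-m'\big).\qquad\Box
$$

**Theorem 1.** Every election algorithm $\mathcal A$ satisfies

$$
\liminf_{n\to\infty}\frac{T_{\mathcal A}(n)}{n\log n}\ge\gamma .
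$$

**Proof:** Fix $m\ge2$, and let $M=m^r$ be the largest power of $m$ not exceeding $n/\log n$. Apply Lemma 1 with depth $M$. Take a ring of size $n$ over $U$ that contains $\lfloor n/M\rfloor$ disjoint copies of a length-$M$ pattern maximizing $N_E$. By Lemma 2,

$$
T_{\mathcal A}(n)\ge(n-M)c(M)\ge(n-M)\,r\,(c(m)-1).
$$

Since $r=(1-o(1))\log n/\log m$, the result follows. $\Box$

### B. Words generated by a rotation

**Theorem 2.** We have $c(m)\ge0.85\log m-O(\log\log m)$. Consequently $\gamma\ge0.85$.

Fix a sieve $E$ of depth $m$ and a positive integer $R\le m$. We consider the words with letters

$$
y_i=\{x-i\alpha\},\qquad i=0,1,2,\dots,
$$

where braces denote the fractional part. We will choose $\alpha$ against $E$, and then choose $x$ at random.

#### 1) Gaps and stages

Let $z_i=i\alpha$ on the circle $\mathbb R/\mathbb Z$. At *time* $L$, the points $z_0,\dots,z_{L-1}$ divide the circle into *gaps*. The letter $y_i$ is the distance from $z_i$ forward to $x$. Hence the pattern of $(y_0,\dots,y_{L-1})$ is determined by the cyclic order of the points and the gap containing $x$. Call a gap *live* if this pattern is in $E$. Let $\rho_L(\alpha)$ be the total length of the live gaps at time $L$.

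We maintain integers $a\ge1$ and $b\ge0$, a sign $\epsilon$, and an open interval of values of $\alpha$. On this interval, affine functions $\lambda,\mu$ of $\alpha$ parametrize all positive solutions of $a\lambda+b\mu=1$, and

$$
b\alpha\equiv\epsilon\lambda,\qquad a\alpha\equiv-\epsilon\mu\pmod 1.
$$

The gaps at time $a+b$ form two families:

- $A_i$, for $0\le i<a$, is the arc of length $\lambda$ from $z_i$ to $z_i+\epsilon\lambda=z_{i+b}$.
- $B_i$, for $0\le i<b$, is the arc of length $\mu$ from $z_i$ to $z_i-\epsilon\mu=z_{i+a}$.

Initially $a=1$, $b=0$, $\epsilon=-1$, $\lambda=1$ and $\mu=\alpha\in(0,\infty)$.

A *stage* restricts $\alpha$ to the subinterval where $\lambda>\mu$, and covers the $a$ times $a+b+1,\dots,2a+b$. For $0\le i<a$, the new point

$$
z_{a+b+i}=z_i+\epsilon(\lambda-\mu)
$$

splits $A_i$ into a new $A_i$ of length $\lambda-\mu$ and a gap $B_{i+b}$ of length $\mu$. The old gap $A_i$ is intact during exactly the first $i$ times of the stage.

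After the stage, the description holds with $(a,b,\lambda,\mu)$ replaced by $(a,a+b,\lambda-\mu,\mu)$. We may then also *swap* the two families, by exchanging $a$ with $b$, exchanging $\lambda$ with $\mu$, and reversing $\epsilon$.

**Lemma 3.** After any sequence of stages and swaps, the following hold at every time $L\le m$ covered so far.

1. Which gaps are live does not depend on $\alpha$ in the current interval.
2. If $L>1$, every live gap lies in a gap that was live at time $L-1$.
3. Some gap is live.

**Proof:** The cyclic order of the points is constant on the current interval, which gives the first claim. The second is prefix closure.

For the third, the case $L=1$ is immediate. Otherwise the interval lies in $(0,1)$. Choose $\alpha=p/q$ in it with $q>L$ prime, and choose $x$ with $qx\notin\mathbb Z$. Then $(y_0,\dots,y_{q-1})$ is a ring of distinct letters, so it has a window of length $L$ in $E$. If this window starts at $j$, the gap containing $x-j\alpha$ is live. $\Box$

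#### 2) The choice of the rotation

After each stage, we swap if and only if no $A$-gap is live. Thus each stage starts with a live $A$-gap. We continue as long as the next stage would end by time $R$.

We then add one artificial stage, in which we prescribe the live gaps ourselves. One live $A$-gap stays live until it is split, after which only its $B$-part is live. All other gaps are dead. This stage is followed by a swap. Its contribution to the sum of the live lengths is at most $a\lambda\le1$.

A *run* is the sequence of stages up to and including the next swap. Suppose there are $J$ runs, and run $j$ has $k_j$ stages. Run $j$ starts with

$$
(a,b,\lambda,\mu)=(h_j,h_{j-1},\eta_{j-1},\eta_j),
$$

where $h_0=0$, $h_1=1$, $\eta_0=1$, and

$$
h_{j+1}=k_jh_j+h_{j-1},\qquad \eta_{j-1}=k_j\eta_j+\eta_{j+1}. \tag{1}
$$

The artificial stage ends after time $R$, so $h_{J+1}>R/2$.

Follow the ancestors of the final live gap, all of which are live. No $B$-gap is live at the start of a run, and no $A$-gap is live at its end. The ancestor therefore starts run $j$ as some $A_{s_j}$, and passes to the family $B$ in exactly one stage of the run. Call this stage $k_j-d_j$, where $0\le d_j\le k_j-1$. The splitting rule gives

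$$
s_1=0,\qquad s_{j+1}=s_j+h_{j-1}+(k_j-1-d_j)h_j. \tag{2}
$$

**Lemma 4.** The sum of the live lengths over the times of run $j$ is at least $P_j\eta_j+Q_j\eta_{j+1}$, where

$$
P_j=\left(\tbinom{k_j}{2}+d_j+1\right)h_j+(k_j-1-d_j)s_j,\qquad
Q_j=(k_j-1)h_j+\mathbf 1_{d_j=0}\,s_j .
$$

**Proof:** Write $k,d,s,a$ for $k_j,d_j,s_j,h_j$, and put $\mu=\eta_j$ and $\nu=\eta_{j+1}$. A gap that is live at the end of a stage lies inside a live gap at all $a$ times of that stage. We count the following contributions.

- At the end of each stage $\ell<k$, some $A$-gap is live. It contributes $a((k-\ell)\mu+\nu)$.
- At the end of each of the last $d+1$ stages, the ancestor is a $B$-gap. It contributes $a\mu$.
- In each of the first $k-1-d$ stages, the ancestor $A_s$ is intact for $s$ times. Its $B$-part contributes $s\mu$.
- If $d=0$, the ancestor is intact for $s$ times in the last stage. Its $A$-part contributes $s\nu$.

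In each stage we have counted at most one $A$-gap and one $B$-gap, and these are disjoint. Adding the contributions proves the lemma. $\Box$

#### 3) Summing over the runs

Within the final interval, we may let $\eta_{J+1}$ tend to $0$. Then $\eta_J$ tends to $1/h_{J+1}$. The next lemma bounds the total at this limit.

**Lemma 5.** Assume (1) and (2), with $\eta_{J+1}=0$, $\eta_J=1/h_{J+1}$ and $\eta_0=1$. Then

$$
\sum_{j=1}^J(P_j\eta_j+Q_j\eta_{j+1})\ge0.85\log h_{J+1}-1.6 .
$$

**Proof:** Put $h_{-1}=k_0=1$ and $d_0=s_0=Q_0=0$. The left side equals $\sum_{j=1}^J(P_j+Q_{j-1})\eta_j$. For any sequence $W$, define $\Delta_jW=k_jW_j+W_{j-1}-W_{j+1}$. By (1),

$$
\sum_{j=1}^J\eta_j\Delta_jW=W_1+W_0\eta_1-\frac{W_{J+1}}{h_{J+1}}. \tag{3}
$$

In particular, with $0\log0=0$, the quantities

$$
\mathcal H_j=h_{j+1}\log h_{j+1}-k_jh_j\log h_j-h_{j-1}\log h_{j-1}
$$

satisfy $\sum_j\eta_j\mathcal H_j=\log h_{J+1}$. We will compare each term of our sum with $0.85\,\mathcal H_j$, after a correction of the form (3).

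*The correction.* Let $e_j=\min(d_j,k_j/2)$, and define

$$
\sigma_0=0,\qquad \sigma_{j+1}=\sigma_j+h_{j-1}+(k_j-1-e_j)h_j .
$$

Then $\sigma_1=1$ and $\sigma_j\ge s_j\ge0$. Also $h_{j+1}-\sigma_{j+1}=h_j-\sigma_j+e_jh_j$, so induction gives

$$
\tfrac12(h_j-h_{j-1})\le\sigma_j\le h_j. \tag{4}
$$

Fix $j$ and write $a=h_j$ and $b=h_{j-1}$. Omit the subscript $j$ elsewhere, and mark quantities with subscript $j-1$ by a superscript minus. Substitution gives

$$
\begin{aligned}
P_j+Q_{j-1}-\Delta_js&=\tbinom{k+1}{2}a+k^-b-ds-\mathbf 1_{d^->0}\,s^-,\\
\Delta_j\sigma&=(k-1)\sigma+\sigma^--b-(k-1-e)a .
\end{aligned}
$$

Moreover, $\Delta_j$ applied to the sequence $(h_{i-1})_i$ equals $(k-k^-)b$. Set

$$
W_i=s_i-\tfrac12\sigma_i-0.6\,h_{i-1}.
$$

Using $s\le\sigma$ and $s^-\le\sigma^-$, we obtain $P_j+Q_{j-1}\ge G_j+\Delta_jW$, where

$$
\begin{aligned}
G_j&=\frac{k^2+1+e}{2}\,a+(0.6k-0.5)b+\Big(\frac{k-1}{2}-d\Big)\sigma+Y,\\
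Y&=0.4\,k^-b+\big(\tfrac12-\mathbf 1_{d^->0}\big)\sigma^- .
\end{aligned}
$$

Here $W_0=-0.6$, $W_1=-0.5$, $W_{J+1}\le h_{J+1}/2$ and $\eta_1\le1$. By (3), $\sum_j\eta_j\Delta_jW\ge-1.6$. It remains to prove that $G_j\ge0.85\,\mathcal H_j$.

*Linear bounds on $G_j$.* We have $\sigma=\sigma^-+a-(1+e^-)b$, $\;0\le\sigma^-\le b$ and $a\ge k^-b$. There are two cases.

- **Case I: $d^-=0$.** Then $\sigma=\sigma^-+a-b$ and $Y\ge0.4b+\sigma^-/2$. Since $h_{j-2}\le a-b$, inequality (4) gives $\sigma^-\ge b-a/2$. Hence $\sigma\ge a/2$.
- **Case II: $d^->0$.** Then $k^-\ge2$ and $1\le e^-\le k^-/2$. Hence $a\ge2b$, $\;\sigma\le a-b$ and $Y\ge0.3b$.

In particular, $Y\ge0.3b$ in both cases.

(a) Suppose $k=1$, so that $G_j=a+0.1b+Y$. In Case I,

$$
G_j\ge a+0.5b+\sigma^-/2\ge0.75a+b.
$$

In Case II, $G_j\ge a+0.4b\ge0.5a+1.4b$.

(b) Suppose $k=2$. Then

$$
G_j=\begin{cases}2.5a+0.7b+\sigma/2+Y,&d=0,\\ 3a+0.7b-\sigma/2+Y,&d=1.\end{cases}
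$$

In Case I, $\sigma+\sigma^-\ge b$ and $\sigma-\sigma^-=a-b$. Both expressions are therefore at least $2.5a+1.6b$.

In Case II, the first expression equals $3a+(0.2+0.4k^--e^-/2)b$, which is at least $3a+0.5b$. The second is at least $2.5a+1.5b$. As $a\ge2b$, both are at least $2.25a+2b$.

(c) Suppose $k=3$. Then $G_j=4.75a+1.3b+X+Y$, where $X$ equals $a/4+\sigma$, $\;3a/4$ or $a-\sigma$ for $d=0,1,2$, respectively. We claim that $X+Y\ge0.9b$.

- If $d=1$, or if $d=0$ in Case I, then $X\ge3a/4\ge0.75b$.
- If $d=0$ in Case II, then (4) gives $\sigma\ge a/4$, so $X\ge a/2\ge b$.
- If $d=2$ in Case I, then $X+Y\ge1.4b-\sigma^-/2\ge0.9b$.
- If $d=2$ in Case II, then $X\ge b$.

Together with $Y\ge0.3b$, this proves the claim. Hence $G_j\ge4.75a+2.2b$.

(d) Suppose $k\ge4$. If $d\le(k-1)/2$, the term in $\sigma$ is nonnegative. Otherwise $e=k/2$, and that term is at least $-(k-1)a/2$. Either way,

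$$
G_j\ge\Big(\frac{k^2}{2}-\frac k4+1\Big)a+2.2b.
$$

*The Kraft inequality.* We have shown that $G_j\ge kua+vb$ for the following values of $u$ and $v$.

| $k$ | Case | $u$ | $v$ | Upper bound on $k\,2^{-u/0.85}+2^{-v/0.85}$ |
|---|---|---|---|---|
| $1$ | I | $3/4$ | $1$ | $0.985$ |
| $1$ | II | $1/2$ | $7/5$ | $0.985$ |
| $2$ | I | $5/4$ | $8/5$ | $0.993$ |
| $2$ | II | $9/8$ | $2$ | $0.995$ |
| $3$ | both | $19/12$ | $11/5$ | $0.992$ |
| $4$ | both | $2$ | $11/5$ | $0.950$ |
| $\ge5$ | both | $k/2-1/4$ | $11/5$ | $0.965$ |

In the last row the sum decreases with $k$, because $\frac65\,2^{-0.5/0.85}<1$.

Thus $k$ lengths equal to $u/0.85$, together with one length $v/0.85$, satisfy the Kraft inequality. By Gibbs' inequality, their mean under any probability distribution is at least its entropy. The distribution $(a,\dots,a,b)/(ka+b)$ has entropy $\mathcal H_j/(ka+b)$. Hence $kua+vb\ge0.85\,\mathcal H_j$, as required. $\Box$

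**Proof of Theorem 2:** Choose an irrational $\alpha$ in the final interval with $\eta_{J+1}$ sufficiently small. Apply Lemmas 4 and 5, subtract at most $1$ for the artificial stage, and use $h_{J+1}>R/2$. This gives

$$
\sum_{L\le R}\rho_L(\alpha)\ge0.85\log R-4 .
$$

Now take $x$ uniformly on the circle, and let $w=(y_0,\dots,y_{m-1})$. Each window of length $L\le R$ is in $E$ with probability $\rho_L(\alpha)$. Therefore

$$
\mathbb E\,N_E(w)\ge(m-R)(0.85\log R-4).
$$

Taking $R=\lfloor m/\log m\rfloor$ completes the proof. $\Box$

## IV. ELECTION ALGORITHMS

We begin with a lemma that lets us analyze asynchronous algorithms one layer at a time. Section IV-B gives the explicit upper bound, and Section IV-C matches Theorem 1. Section IV-D shows how to compute $\gamma$. Both algorithms use identifiers only through comparisons.

### A. Layered algorithms

In a *layered algorithm*, messages are tokens that carry a layer number. Every processor is an *initiator* of layer $1$ when it wakes. An initiator of layer $r$ keeps a record for that layer and launches one token of that layer.

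A processor receiving a token of layer $r$ may forward it with modified content. It may also become an initiator of layer $r+1$, in which case it does any forwarding first. Its actions depend only on the token, its identifier and its records for layers at most $r$.

The *ideal execution* runs the layers one after another. We require that it makes a processor an initiator of each layer at most once. We number positions by unrolling the ring onto the integers.

**Lemma 6.** Suppose the ideal execution has no positions $o<o'<q'<q$ such that a token launched at $o$ makes $q$ an initiator, while a token of the same layer launched at $o'$ makes $q'$ an initiator. Then every execution has the same messages and decisions as the ideal one.

**Proof:** It suffices to show that an ideal initiator of layer $r$ becomes one before receiving any token of layer at least $r$. Consider the first delivery violating this, at position $q$. All earlier actions agree with the ideal execution, and $r\ge2$. Let $\tau$, launched at $o$, be the token of layer $r-1$ that ideally makes $q$ an initiator.

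Trace the offending message back along its causal chain. The tokens of layers $r-1$ and $r$ in this chain were launched at positions $o'<q'<q$. By hypothesis, $o'\le o$.

If $o'=o$, then $\tau$ was forwarded from $q'$ ahead of the chain. If $o'<o$, the chain reached $o$ in a layer at least $r-1$. That earlier delivery was not a violation, so $\tau$ had already left $o$. In both cases $\tau$ stays ahead of the chain, since the links are first-in first-out. It reaches $q$ first, which is a contradiction. $\Box$

### B. An explicit upper bound

Let $F_1=F_2=1,F_3=2,\dots$ be the Fibonacci numbers, and let $\varphi=(1+\sqrt5)/2$.

**Theorem 3.** There is an election algorithm that sends at most

$$
\frac{1+\varphi/\sqrt5}{2\log\varphi}\,n\log n+O(n)\ \le\ 1.2414\,n\log n+O(n)
$$

messages, each containing one identifier and two counters. Consequently $\gamma\le1.2414$.

**Proof:** We use the promotion rules of [4]. Each processor labels its first token with its identifier. A token that is *promoted* keeps its label and starts the next layer at its current processor, which records the label. *Phase* $j$ consists of the following two layers.

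- **Layer $2j-1$.** A token labelled $x$ stops at the first initiator of this layer that it reaches. If the label recorded there is smaller than $x$, the token is promoted. If it is larger, the token dies. If it equals $x$, that processor becomes the leader. A token that crosses $F_{2j+1}$ links without reaching an initiator is promoted by distance.
- **Layer $2j$.** A token labelled $x$ is promoted on reaching an initiator of layer $2j-1$ whose label for that layer exceeds $x$. Failing this, it stops at the first initiator of layer $2j$. That processor becomes the leader if its label for layer $2j$ is $x$. Otherwise the token dies.

No token passes an initiator of its own layer. Hence each layer uses each link at most once, and Lemma 6 applies.

*The outcome of a phase.* Identify tokens with their labels. Let $x^+$ be the token after $x$ at the start of the phase. Let $o(x)$, $p(x)$ and $q(x)$ be the positions where $x$ starts the odd layer, the even layer and the next phase, when these exist. Thus $o(x)<p(x)\le o(x^+)$.

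Suppose $x$ survives the odd layer, and let $z=z(x)$ be the next survivor of that layer. The intervening tokens died, so the successive labels $x^+,\dots,z$ increase. Also, if $p(z)=o(z^+)$, then $z^+<z$. It follows that $x$ is not promoted again if $z\le x$.

If $z>x$, then $o(z)>p(x)$, since otherwise $x$ would have died against $z$. So in this case $x$ is promoted, and

$$
q(x)\le o(z). \tag{5}
$$

The largest label cannot die in an odd layer, and the smallest remaining label cannot die in an even layer. A leader is declared only when a layer has a single token, and the algorithm then stops.

*Spacing.* We claim that at the start of phase $j$,

$$
o(x^+)-o(x)\ge F_{2j-1},\qquad\text{and}\qquad o(x^+)-o(x)\ge F_{2j}\ \text{ if }x^+<x. \tag{6}
$$

This holds for $j=1$. Assume it for $j$. Every survivor of the odd layer then has $p(x)-o(x)\ge F_{2j}$.

Every survivor of the whole phase has $q(x)-o(x)\ge F_{2j+1}$. This is clear after a promotion by distance. Otherwise $x^+<x$, so $x$ must travel at least to the start of the token after $x^+$. By (6), this takes at least $F_{2j}+F_{2j-1}$ links.

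Let $x,w$ be consecutive survivors of the phase, and let $z=z(x)$. By (5), $q(x)\le o(z)\le o(w)$, so $q(w)-q(x)\ge F_{2j+1}$. If $w<x$, then $w\ne z$, and so $o(w)\ge p(z)\ge o(z)+F_{2j}$. In that case $q(w)-q(x)\ge F_{2j+2}$. This proves (6).

Let $N_j$ be the number of tokens entering phase $j$. Since $N_jF_{2j-1}\le n$, a leader is elected in some phase

$$
J\le\frac{\log n}{2\log\varphi}+O(1).
$$

*Counting messages.* Let $C_j$ and $C'_j$ count the messages in the two layers of phase $j$. Let $S_j$ be the sum of $p(z(x))-o(z(x))$ over the $N_{j+1}$ survivors $x$ of the phase. The tokens $z(x)$ are distinct. By (5), their paths in the odd layer are unused in the even layer. Hence $C'_j\le n-S_j$.

Since $C_j\le n$ and $S_j\ge N_{j+1}F_{2j}$,

$$
C_j+C'_j\le2n-N_{j+1}F_{2j}. \tag{7}
$$

On the other hand, $C_j-S_j$ is the distance covered in the odd layer by the other $N_j-N_{j+1}$ tokens. Each covers at most $F_{2j+1}$ links, so

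$$
C_j+C'_j\le n+(N_j-N_{j+1})F_{2j+1}. \tag{8}
$$

Give (7) the weight $\theta=\varphi^2/(1+\varphi^2)=\varphi/\sqrt5$, give (8) the weight $1-\theta$, and sum over $j$. We have $N_{J+1}=0$, and for $1\le j<J$ the coefficient of $N_{j+1}$ is

$$
(1-\theta)(F_{2j+3}-F_{2j+1})-\theta F_{2j}
=(1-\theta)(F_{2j+2}-\varphi^2F_{2j})
=(1-\theta)\varphi^{-2j}.
$$

The total is therefore at most $(1+\theta)nJ+O(n)$. The bound on $\gamma$ follows from Theorem 1. $\Box$

### C. Attaining the optimal constant

A sieve of depth $m$ thins out the candidates at about $c(m)$ messages per processor, but it may leave them unevenly spaced. We restore the spacing with one further message per link, and repeat at a larger scale.

For large $m$, fix a sieve $E_m$ attaining $c(m)$, and put

$$
K=\lceil\log m\rceil,\qquad R=\lfloor m/K\rfloor,\qquad \bar c=\frac{K}{K-1}\,c(m).
$$

By Theorem 3 and the definition of $\gamma$, we have $c(m)=O(\log m)$. Hence $(1+1/K)\bar c=c(m)+O(1)$.

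**Lemma 7.** A ring of size $N\ge R$ has at most $\bar cN$ windows of length at most $R$ in $E_m$. The number of these with length exactly $R$ is between $1$ and $\bar cN/R$.

**Proof:** From each of the $N$ positions, read $m$ letters, going around the ring as often as necessary and breaking ties arbitrarily. Windows of length at most $R$ contain no ties, so their patterns are unchanged. Each such window of the ring appears at least $m-R$ times in these words, and each word has at most $mc(m)$ windows in $E_m$. Since $m/(m-R)\le K/(K-1)$, the first claim follows. The second follows from the two sieve properties. $\Box$

**Theorem 4.** We have

$$
\frac{c(m)}{\log m}=\gamma+O\!\left(\frac{\log\log m}{\log m}\right).
$$

Moreover, there is a single election algorithm $\mathcal A$ with

$$
T_{\mathcal A}(n)=(\gamma+o(1))\,n\log n .
$$

For each fixed $\delta>0$, the bound $(\gamma+\delta)n\log n+O_\delta(n)$ is achievable with $O_\delta(1)$ identifiers and counters per message.

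**Proof:** Take integers $m_1,m_2,\dots$ with $m_1$ sufficiently large and $m_t\le m_{t+1}\le m_t+1$. Let $K_t,R_t,\bar c_t$ be the corresponding parameters. Define

$$
g_t=\left\lfloor\frac{R_t}{2\bar c_tK_{t+1}}\right\rfloor,\qquad D_1=1,\qquad D_{t+1}=g_tD_t .
$$

Then $\log g_t=\log m_t-O(\log\log m_t)$, and we may assume that $g_t\ge2$ and $R_t\ge2$.

Initially every processor is a *station*. Epoch $t$ consists of two layers.

- **Sieving.** Each station launches a token that lists the identifiers of the stations it visits, starting with its own. Other processors relay the token unchanged. A station appends its identifier and discards the token if the list is not in $E_{m_t}$. Otherwise it forwards the token if the list is shorter than $R_t$, and becomes a *marker* if the list has length $R_t$.
- **Respacing.** Each marker sends a token to the next marker, which may be itself. The token appoints a station of epoch $t+1$ after every $D_{t+1}$ links, and also at the processor where it stops.

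If there are fewer than $R_t$ stations, no marker is created, and the sieve property ensures that some token returns to its origin. On its return, the origin does not append its identifier again. It now knows the whole ring of stations, so it can determine which tokens return. It declares itself leader if it has the largest identifier among their origins. This elects exactly one leader.

Sieving tokens that create markers all cross the same number of intervals between stations. Respacing tokens use disjoint arcs. Thus Lemma 6 applies.

*The number of stations.* Consecutive stations of epoch $t$ are at most $D_t$ links apart. We claim that their number satisfies

$$
1\le N_t\le(1+1/K_t)\,n/D_t. \tag{9}
$$

This holds for $t=1$. If $N_t\ge R_t$, Lemma 7 shows that there is at least one marker, and that the number of markers is at most

$$
\frac{2\bar c_tn}{R_tD_t}\le\frac{n}{K_{t+1}D_{t+1}} .
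$$

Respacing creates at most $n/D_{t+1}$ stations in addition to one per marker. This proves (9) for $t+1$.

In particular, $D_t\le2n$. There is therefore a final epoch $t^*$, and

$$
\sum_{t<t^*}\log g_t\le\log(2n). \tag{10}
$$

*Counting messages.* Each passage of a sieving token between consecutive stations corresponds to a distinct window in $E_{m_t}$, and uses at most $D_t$ links. By Lemma 7 and (9), an epoch $t<t^*$ costs at most

$$
\bar c_tN_tD_t+n\le\big((1+1/K_t)\bar c_t+1\big)n=(c(m_t)+O(1))\,n. \tag{11}
$$

The final epoch costs at most $R_{t^*}n$ messages.

First take $m_t=m$ for all $t$, and write $g$ for the common value of $g_t$. By (10) and (11), the algorithm sends at most $\Gamma(m)\,n\log n+O_m(n)$ messages, where

$$
\Gamma(m)=\frac{(1+1/K)\bar c+1}{\log g}
=\frac{c(m)}{\log m}+O\!\left(\frac{\log\log m}{\log m}\right).
$$

The definition of $\gamma$ and Theorem 1 now give

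$$
\frac{c(m)-1}{\log m}\le\gamma\le\Gamma(m). \tag{12}
$$

This proves the first assertion. It also proves the last, since a message holds at most $m$ identifiers and two counters.

Finally, take $m_t=m_1+t-1$. By the first assertion and (11), a nonfinal epoch $t$ costs at most $(\gamma+o(1))\,n\log g_t$ as $t\to\infty$. By (10), all nonfinal epochs together cost at most $(\gamma+o(1))\,n\log n$. Inequality (10) also gives $t^*=O(\log n/\log\log n)$, so the final epoch costs $o(n\log n)$. The matching lower bound is Theorem 1. $\Box$

### D. Computing the constant

The definition of a sieve refers to rings of every size. We show that it can nevertheless be checked in finite time.

**Theorem 5.** The value $c(m)$ and an optimal sieve $E_m$ can be computed from $m$. Consequently the algorithms of Theorem 4 are effective, and $\gamma$ is a computable real number.

**Proof:** There are finitely many sets of patterns of length at most $m$. It therefore suffices to decide whether a given prefix-closed set $E$ is a sieve. Rings of size less than $2m$ can be checked directly. For larger rings, only windows of length $m$ need to be checked.

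For $N\ge2m$, consider the words of length $N$ that have no window of length $m$ in $E$. Keep the first $m$ and last $m$ letters of each, and let $\mathcal B_N$ be the resulting set of patterns.

The set $\mathcal B_{N+1}$ is obtained from $\mathcal B_N$ by a computable rule that does not depend on $N$. Indeed, a new last letter can take any position in the order of the retained letters, and the only new window of length $m$ involves just these letters and the new one. Since there are finitely many possible sets, we can list all the sets $\mathcal B_N$ by iterating until one repeats.

A ring of size $N$ with no window of length $m$ in $E$ exists exactly when some pattern in $\mathcal B_N$ creates no such window when its two ends are joined. This decides the sieve property.

Both sides of (12) are now computable, and their difference tends to zero. Hence $\gamma$ is computable. $\Box$

## V. CONCLUDING REMARKS

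We have shown that deterministic election in unidirectional rings of unknown size has worst-case message complexity $(\gamma+o(1))\,n\log n$, and that one comparison algorithm attains it. The constant is computable and lies between $0.85$ and $1.2414$. In particular, no algorithm achieves the optimal average cost on every ring, even asymptotically.

The numerical value of $\gamma$ remains open. The exhaustive search in Theorem 5 is far too large to be practical, and we have no reason to believe that either of our numerical bounds is tight.

Our lower bound uses the assumption that the ring size is unknown. For algorithms that do more than compare identifiers, it also uses a very large range of identifiers, through Ramsey's theorem. We do not know whether the same separation holds when $n$ is known, or when identifiers are bounded by a polynomial in $n$. The optimal constant for bidirectional rings is also open.
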